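\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{conjectureA}[theoremA]{Conjecture}
\newcommand{\sm}{\setminus}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\title{Closed trails through prescribed vertices\\ and Tutte-type cycles in claw-free graphs\\ and line graphs of 3-hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomassen's conjecture (every $4$-connected line graph has a Hamilton cycle) is equivalent to statements on Tutte paths in claw-free graphs and in line graphs of hypergraphs of rank at most $3$. We prove that in any multigraph, every set of pairwise $5$-edge-connected vertices lies on a closed trail. This is within one of best possible. It follows that every $5$-connected line graph of a hypergraph of rank at most $3$ with minimum degree at least $10$ is Hamilton-connected; previously, connectivity $52$ was needed for a Hamilton cycle. We also obtain cycles of Tutte type through prescribed vertices in both classes, with no assumption on the connectivity of the whole graph.
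\end{abstract}

\section{Introduction}

Tutte's proof that $4$-connected planar graphs are Hamiltonian goes through a statement about planar graphs of low connectivity: there is a cycle such that each part of the graph it misses is attached at no more than three vertices. It is natural to seek a statement of this kind behind the following conjecture. (Quoted statements carry letters, and new ones carry numbers.)

\begin{conjectureA}[Thomassen \cite{Tho}]\label{c-tho}
Every $4$-connected line graph has a Hamilton cycle.
\end{conjectureA}

Zhan \cite{Zhan} proved that connectivity $7$ suffices. The best known result, by Kaiser and Vr\'ana \cite{KV}, assumes connectivity $5$ and minimum degree $6$. The closure of Ryj\'a\v cek \cite{Ryj} carries both results, and the conjecture itself, to claw-free graphs.

\v Cada et al.\ \cite{Cada} showed that Conjecture~\ref{c-tho} is equ\-i\-valent to the existence of Tutte cycles in $2$-connected claw-free graphs. A path $P$ in $G$ is a \emph{Tutte path} if each component of $G-V(P)$ has at most $\min\{3,|V(P)|-1\}$ neighbors on $P$. Li et al.\ \cite{Li} (for line graphs of hypergraphs) and Kabela, Ryj\'a\v cek and Vr\'ana \cite{KRV} (for claw-free graphs) gave another equivalent form.

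\begin{conjectureA}[\cite{KRV,Li}]\label{c-tutte}
Let $G$ be a connected graph which is claw-free or is the line graph of a hypergraph of rank at most $3$. Then any two vertices $a,b$ of $G$ are joined by a Tutte path whose vertex set is maximal among $(a,b)$-paths.
\end{conjectureA}

For rank $3$, Kaiser and Vr\'ana \cite{KV3} proved that $52$-connected line graphs are Hamiltonian. Conditions on the domination number and on the minimum degree are studied in \cite{OZ1,OZ2}.

The theorems of \cite{KV,KV3,Zhan} require the whole graph to be highly connected. A Tutte-type statement, in contrast, must reach well-connected vertices even when they communicate through sparse parts of the graph. Our main result does this for closed trails. A set of vertices of a multigraph is \emph{$k$-edge-connected} if any two of its vertices are joined by $k$ edge-disjoint paths in the multigraph.

\begin{theorem}\label{t-trail}
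Every nonempty $5$-edge-connected set of vertices of a multigraph lies on a closed trail. Moreover, the trail can be chosen so that the vertices outside it can be partitioned into sets, each of which is left by at most four edges.
\end{theorem}

The Petersen graph shows that $5$ cannot be replaced by $3$. The best earlier bound that we know of for the first assertion is $18$, which follows from the theorem of DeVos, McDonald and Pivotto \cite{DMP} on packing connectors.

As a first consequence, the connectivity known to suffice for ordinary line graphs in \cite{KV} also suffices in rank $3$.

\begin{theorem}\label{t-ham}
In a $5$-connected line graph of a hypergraph of rank at most $3$, any two vertices are joined by a path containing all vertices of degree at least $10$. In particular, such a graph is Hamilton-connected if its minimum degree is at least $10$.
\end{theorem}

A set $W\subseteq V(G)$ is \emph{$k$-inseparable} if $|W|>k$ and no set $N$ of fewer than $k$ vertices separates two vertices of $W\sm N$. Thus $G$ is $k$-connected exactly when $V(G)$ is $k$-inseparable. A \emph{$k$-fan} from a vertex $x$ to a subgraph consists of $k$ paths from $x$ to that subgraph, any two of which share only $x$. No vertex outside a Tutte path or cycle has a $4$-fan to it.

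\begin{theorem}\label{t-rank}
Let $r\in\{2,3\}$, let $G$ be the line graph of a hypergraph of rank at most $r$, and let $a,b$ be distinct vertices of $G$.
\begin{enumerate}
\item[$(1)$] Every $(3r+1)$-inseparable set lies on a cycle to which no outside vertex has a $(3r+1)$-fan.
\item[$(2)$] If $W$ is $(3r+1)$-inseparable and there are two disjoint paths from $\{a,b\}$ to $W$, then $W$ lies on an $(a,b)$-path.
\item[$(3)$] If $G$ is connected, then it has an $(a,b)$-path to which no outside vertex has a $(3r+1)$-fan.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t-claw}
In a claw-free graph, every $7$-inseparable set lies on a cycle to which no outside vertex has a $7$-fan.
\end{theorem}

Theorem~\ref{t-claw} with $4$ in place of $7$ would imply Conjecture~\ref{c-tho}. We do not prove that conjecture, and we do not improve the bound of \cite{KV} for Hamilton cycles in claw-free graphs.

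All four theorems follow from an extension theorem, Theorem~\ref{t-ext}. The deductions are in Sections~\ref{s-prelim} and~\ref{s-line}. The two ingredients of the extension theorem are a parity lemma (Section~\ref{s-solid}) and a partition inequality (Section~\ref{s-chains}). They build on the quasigraphs of Kaiser and Vr\'ana \cite{KV}, but they also allow edges which can correct parities and cannot be used for connectivity. This is what permits an induction across cuts of size five. The proof is completed in Section~\ref{s-proof}. The idea of prescribing a solution at one vertex in order to split along small cuts comes from Lau's work on Steiner trees \cite{Lau}.

\section{Preliminaries}\label{s-prelim}

Multigraphs and hypergraphs are finite and may have repeated edges. Loops are discarded, including those created by contraction. For a set $Y$ of vertices of a multigraph, $\delta(Y)$ is the set of edges leaving $Y$, and $d(Y)=|\delta(Y)|$. We say that $Y$ \emph{splits} a set $S$ if $\emptyset\ne Y\cap S\ne S$. A \emph{closed trail} is identified with a connected subgraph whose degrees are all even; a single vertex is allowed.

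\begin{theorem}\label{t-ext}
Let $\rho$ be a vertex of degree $k$ in a multigraph $M$, let $S\subseteq V(M)\sm\{\rho\}$ be nonempty, and let $F$ be a set of an even number of edges at $\rho$. Suppose that either $k\le5$, or $k=6$ and $|F|\le2$. Suppose also that every $Y\subseteq V(M)\sm\{\rho\}$ satisfies the following:
\begin{enumerate}
\item[\rm(i)] if $Y$ splits $S$, then $d(Y)\ge5$;
\item[\rm(ii)] if $Y\supseteq S$, then $d(Y)\ge k$.
\end{enumerate}
Then $M-\rho$ has a connected subgraph $Z$ which contains $S$ and all ends of edges of $F$ other than $\rho$, such that every vertex has even degree in $Z+F$.
\end{theorem}

We also need the tree structure of minimum cuts.

\begin{theoremA}[Gomory and Hu \cite{GH}]\label{t-gh}
For every multigraph $M$ there is a tree $R$ on $V(M)$ such that, for each edge $xy$ of $R$, the components of $R-xy$ are the two sides of a minimum edge cut of $M$ between $x$ and $y$.
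\end{theoremA}

Call an edge of $R$ \emph{light} if its cut has at most four edges. The \emph{classes} of $M$ are the vertex sets of the components obtained from $R$ by deleting the light edges. They are exactly the maximal $5$-edge-connected sets of $M$.

\begin{lemma}\label{l-reroute}
If a closed trail of $M$ contains a class $S_0$, then there is a closed trail which contains $S_0$, uses the same edges at the vertices of $S_0$, and whose complement in $V(M)$ can be partitioned into sets $Y$ with $d(Y)\le4$.
\end{lemma}

\begin{proof}
Root $R$ in $S_0$. For each other class $S$, let $x_S$ be its vertex nearest to the root, and let $Y_S$ consist of $x_S$ and its descendants. Then $S\subseteq Y_S$ and $d(Y_S)\le4$.

Process these classes in order of nondecreasing depth of $x_S$. If the current trail avoids $Y_S$, do nothing. Otherwise, contract $V(M)\sm Y_S$ to a vertex $\rho$, and let $F$ be the set of edges of the trail in $\delta(Y_S)$. Condition (i) of Theorem~\ref{t-ext} holds because $S$ is a class. Condition (ii) holds because $\delta(Y_S)$ is a minimum cut between $x_S$ and its parent. Replacing the part of the trail inside $Y_S$ by the resulting subgraph $Z$ gives a closed trail containing $S$.

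Every later change takes place inside $Y_S\sm S$ or inside a set disjoint from $Y_S$. Hence, for each $S$, the final trail contains $S$ or avoids $Y_S$. The maximal avoided sets $Y_S$ form the required partition. No edge at $S_0$ has been affected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-trail}]
Let $S$ be the class containing the given set. Add an isolated vertex $\rho$ and apply Theorem~\ref{t-ext} with $k=0$ and $F=\emptyset$. This gives a closed trail containing $S$, to which we apply Lemma~\ref{l-reroute}.
\end{proof}

\section{Line graphs of hypergraphs and claw-free graphs}\label{s-line}

Until the proof of Theorem~\ref{t-claw}, let $G$ be the line graph of a hypergraph whose edges are nonempty and have size at most $r\in\{2,3\}$. We call the vertices of the hypergraph \emph{points} and its edges \emph{elements}. So the vertices of $G$ are the elements, and two of them are adjacent if they share a point. For a point $z$, let $K_z$ be the clique of elements containing $z$.

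Let $I$ be the bipartite incidence graph of points and elements. Every element has degree at most $3$ in $I$. Each edge of $I$ is incident with exactly one element, so disjoint paths of $G$ correspond to edge-disjoint walks of $I$.

The first lemma is a version of the correspondence of Harary and Nash-Williams \cite{HN}. For distinct elements $a,b$, an \emph{$(a,b)$-trail} is a connected subgraph of $I$ in which $a$ and $b$ have degree one and all other degrees are even.

\begin{lemma}\label{l-lift}
Let $Z$ be a subgraph of $I$, and let $U$ be the union of the cliques $K_z$ over all points $z$ of $Z$.
\begin{enumerate}
\item[$(1)$] If $Z$ is a closed trail and $|U|\ge3$, then $G$ has a cycle with vertex set $U$, each edge of which lies in $K_z$ for a point $z$ of $Z$. If $Z$ is an $(a,b)$-trail, then $G$ has an $(a,b)$-path with vertex set $U$.
\item[$(2)$] If each point outside $Z$ lies in a set $Y\subseteq V(I)\sm V(Z)$ with $d(Y)\le4$, then no element outside $U$ has a $(3r+1)$-fan to $U$.
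\end{enumerate}
\end{lemma}

\begin{proof}
(1) Elements have degree at most two in $Z$, so an Euler trail of $Z$ repeats no element. List the elements in the order of this trail. Insert each remaining element of $U$ at a place where the trail passes through one of its points.

(2) Suppose that $e\notin U$ has such a fan. For some point $z$ of $e$, at least four paths of the fan have their second vertex in $K_z$. Delete $e$ from four such paths and keep one further path whole. This gives five disjoint paths from $K_z$ to $U$, and hence five edge-disjoint walks in $I$ from $z$ to $V(Z)$. But $z\notin V(Z)$ since $e\notin U$, a contradiction.
\end{proof}

\begin{lemma}\label{l-ends}
Let $a,b$ be distinct elements, and let $S$ be a set of points such that $d(Y)\ge5$ for every $Y\subseteq V(I)\sm\{a,b\}$ splitting $S$. Suppose that $I$ has edge-disjoint paths from $a$ to $S$ and from $b$ to $S$, each meeting $\{a,b\}$ only in its first vertex. Then $S$ lies on an $(a,b)$-trail.
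\end{lemma}

\begin{proof}
Choose $Y$ with $S\subseteq Y\subseteq V(I)\sm\{a,b\}$ and $d(Y)$ minimum. Then $d(Y)\le6$. Stop each of the two paths at its first vertex in $Y$, and let $F$ consist of their last edges. Contract $V(I)\sm Y$ to a vertex $\rho$ and apply Theorem~\ref{t-ext}. The resulting subgraph, together with the two shortened paths, is the required trail.
\end{proof}

\begin{lemma}\label{l-class}
If $W$ is $(3r+1)$-inseparable in $G$, then $I$ has a $5$-edge-connected set of points which meets every element of $W$.
\end{lemma}

\begin{proof}
For $Y\subseteq V(I)$, let $\partial Y$ be the set of elements incident with an edge of $\delta(Y)$. An element is \emph{inside} $Y$ if it belongs to $Y$ together with all its points. Each element not in $\partial Y$ is inside $Y$ or inside its complement, and $\partial Y$ separates these two kinds in $G$. So if $d(Y)\le4$, exactly one of the two sides has an element of $W$ inside it.

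Take the tree of Theorem~\ref{t-gh} for $I$, and direct each light edge towards that side. Some class $S$ is left by no directed edge. Thus $V(I)\sm S$ is partitioned into sets $Y_1,\dots,Y_t$ such that $d(Y_i)\le4$ and every element of $W$ with a point in $Y_i$ belongs to $\partial Y_i$.

Suppose that some $e\in W$ has no point in $S$. Let $J$ be the set of indices $i$ for which $Y_i$ contains a point of $e$, and put
\[
Y=\bigcup_{i\in J}Y_i,\qquad N=\bigcup_{i\in J}\bigl(\partial Y_i\sm\{e\}\bigr).
\]
Since $|J|\le r$ and $e\in\partial Y_i$ for all $i\in J$, we have $|N|\le3r$. As $|W|\ge3r+2$, there is $f\in W\sm(N\cup\{e\})$, and $f$ has no point in $Y$. By inseparability, $G-N$ has a path from $e$ to $f$. The last element on it with a point in $Y$ also has a point outside $Y$. It therefore differs from $e$ and belongs to $N$, a contradiction.

Hence $S$ meets every element of $W$. A class containing a vertex of degree at most three is a singleton, so $S$ consists of points.
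\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-ham}]
Let $S$ be the set of points $z$ with $|K_z|\ge5$. Every element of degree at least $10$ in $G$ has a point in $S$, so we may assume $S\ne\emptyset$. By Menger's theorem, for $z,z'\in S$ there are five disjoint paths from $K_z$ to $K_{z'}$. Hence $S$ is $5$-edge-connected in $I$. For any two elements $a,b$ and any $z\in S$, there are also two disjoint paths from $\{a,b\}$ to $K_z$. Apply Lemmas~\ref{l-ends} and~\ref{l-lift}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-rank}]
For (1), apply Lemma~\ref{l-class}, Theorem~\ref{t-trail} and Lemma~\ref{l-lift}. For (2), apply Lemmas~\ref{l-class}, \ref{l-ends} and~\ref{l-lift}(1).

For (3), obtain $M$ from $I$ by identifying $a$ and $b$ to a vertex $\rho$. Let $S\cup\{\rho\}$, where $\rho\notin S$, be the class of $\rho$ in $M$. We claim that $S$ lies on an $(a,b)$-trail. This is clear if $S=\emptyset$. Otherwise $S$ consists of points, and there are five edge-disjoint paths from a vertex of $S$ to $\rho$. Viewed in $I$, at most three of them end at $a$ and at most three at $b$, so Lemma~\ref{l-ends} applies.

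This $(a,b)$-trail is a closed trail of $M$. Lemma~\ref{l-reroute} preserves its two edges at $\rho$, and so yields another $(a,b)$-trail. Both parts of Lemma~\ref{l-lift} apply to it.
\end{proof}

The \emph{local completion} of a graph at a vertex $x$ adds all missing edges between neighbors of $x$. The vertex $x$ is \emph{eligible} if its neighborhood induces a connected non-complete graph.

\begin{theoremA}[Ryj\'a\v cek \cite{Ryj}]\label{t-closure}
Local completion at an eligible vertex of a claw-free graph preserves claw-freeness and the length of a longest cycle. A claw-free graph with no eligible vertex is the line graph of a triangle-free simple graph.
\end{theoremA}

\begin{proof}[Proof of Theorem~\ref{t-claw}]
Let $W$ be $7$-inseparable in a claw-free graph $G_0$. Obtain $G_i$ from $G_{i-1}$ by local completion at an eligible vertex $x_i$, until we reach the line graph $G_m$ of a triangle-free simple graph. Every clique of $G_m$ with at least two vertices lies in exactly one clique $K_z$.

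The set $W$ is $7$-inseparable in $G_m$. The proof of Theorem~\ref{t-rank}(1) gives a set $T$ of points and a cycle $C$ of $G_m$ with vertex set $U=\bigcup_{z\in T}K_z\supseteq W$. Each edge of $C$ lies in some $K_z$ with $z\in T$, and no vertex outside $U$ has a $7$-fan to $U$. It remains to show that $G_0[U]$ is Hamiltonian.

The closed neighborhood of $x_i$ in $G_{i-1}$ is a clique of $G_m$, so it lies in some $K_{z_i}$. Edges inside $K_z$ are added only at steps with $z_i=z$. Starting with $G_0[U]$, perform only the steps with $z_i\in T$. By induction, before such a step the current graph is a subgraph of $G_{i-1}$ which agrees with $G_{i-1}$ on $K_{z_i}$. Hence $x_i$ is eligible in it, and the same edges are added. The final graph has the Hamilton cycle $C$. By Theorem~\ref{t-closure}, $G_0[U]$ is Hamiltonian.
\end{proof}

\section{On solid quasigraphs}\label{s-solid}

We turn to the proof of Theorem~\ref{t-ext}. In this section and the next, $H$ is a hypergraph on a nonempty set $V$ with all edges of size two or three, and $D$ is a multigraph on $V$. The edges of $D$ will serve only to correct parities.

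Following \cite{KV}, a \emph{quasigraph} $\pi$ in $H$ assigns to each edge $e$ of $H$ a set $\pi(e)\subseteq e$ of size two or zero. In the first case $e$ is \emph{used}, and in the second it is \emph{unused}. We also view $\pi$ as the multigraph on $V$ formed by the nonempty sets $\pi(e)$. Let $\cP(H,\pi)$ be the partition of $V$ into the components of this multigraph.

A set \emph{crosses} a partition if it meets at least two parts. A partition of $V$ is \emph{closed} for $(H,\pi)$ if
\begin{itemize}
\item it is crossed by no edge of $D$ and by no unused edge of $H$, and
\item whenever it is crossed by a used edge $e$, it is also crossed by $\pi(e)$.
\end{itemize}
The coarsest common refinement of two closed partitions is closed, so there is a finest closed partition $\cQ(H,\pi)$. Making a used edge unused leaves $\cQ(H,\pi)$ at least as coarse as before.

We call $\pi$ \emph{solid} if $\cP(H,\pi)=\cQ(H,\pi)=\{V\}$. When $D$ has no edges, these are the connected quasigraphs with tight complement of \cite{KV}, whose relation to closed trails is established there. We give an algebraic proof of the version we need.

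\begin{lemma}\label{l-parity}
Suppose that $H$ has a solid quasigraph. For every $T\subseteq V$ of even size, there are a connected quasigraph $\pi'$ in $H$ and a set $D'\subseteq E(D)$ such that $T$ is the set of vertices of odd degree in $\pi'+D'$.
\end{lemma}

\begin{proof}
Let $\pi$ be solid. By making some edges unused, we may assume that $\pi$ is a spanning tree. Let $\mathbf b_v$, for $v\in V$, be the standard basis of $\mathbb R^V$, and let $x\in\{1,-1\}^V$. For a used edge $e$ with $\pi(e)=\{u,w\}$, define
\[
\mathbf m_e(x)=x_ux_w(\mathbf b_u-\mathbf b_w)
\]
if $|e|=2$, and
\[
\mathbf m_e(x)=x_ux_w(\mathbf b_u-\mathbf b_w)+x_ux_v(\mathbf b_u-\mathbf b_v)+x_vx_w(\mathbf b_v-\mathbf b_w)
\]
if $e=\{u,v,w\}$. In the second case, $\mathbf m_e(x)=2(\mathbf b_u-\mathbf b_w)$ when $x$ is constant on $e$, and $\mathbf m_e(x)=0$ when $x_u=x_w\ne x_v$. Let $A(x)$ be the square matrix obtained by taking these vectors as columns and deleting one fixed row.

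For every unused edge $e$ of $H$ and every edge $e$ of $D$, put
\[
g_e(x)=1+\sum_{\{u,w\}\subseteq e}x_ux_w,
\]
where the sum is over two-element subsets. This is positive if $x$ is constant on $e$ and zero otherwise. Let $f(x)=\det A(x)\prod_e g_e(x)$.

If $x$ is not constant, then the partition of $V$ by the signs of $x$ is not closed. So some factor $g_e(x)$ or some column of $A(x)$ vanishes, and $f(x)=0$. At the two constant vectors $f$ takes the same value, which is nonzero because $\pi$ is a tree. As $|T|$ is even,
\[
\sum_{x\in\{1,-1\}^V}f(x)\prod_{v\in T}x_v\ne0 .
\]

Expand the product, and expand the determinant by multilinearity. Each term selects a pair from every used edge, and at most one pair from every other edge of $H$ or $D$. Some term contributes a nonzero amount to the sum. Its determinant is nonzero, so the pairs selected from the used edges form a spanning tree. Its sum over $x$ is nonzero, so a vertex lies in an odd number of selected pairs exactly when it belongs to $T$. This selection gives $\pi'$ and $D'$.
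\end{proof}

\section{Chains of hypergraphs and a partition inequality}\label{s-chains}

Let $\cP$ be a partition of $V$. For an edge $e$ of $H$, let $\|e\|_\cP$ be the number of parts met by $e$ if $e$ crosses $\cP$, and zero otherwise. Let $r_D(\cP)$ be the number of edges in a maximal forest of the multigraph obtained from $D$ by contracting each part.

\begin{lemma}\label{l-solid}
Suppose that every partition $\cP$ of $V$ with at least two parts satisfies
\begin{equation}\label{e-part}
\sum_{e\in E(H)}\|e\|_\cP+2r_D(\cP)\ge5|\cP|-6 .
\end{equation}
Then $H$ has a solid quasigraph.
\end{lemma}

The proof optimizes a sequence of partitions lexicographically, as in \cite{Kai,KV}. It handles one edge at a time, in the manner of Haxell's argument \cite{Hax}, and it replaces both the skeletal lemma and the subsequent counting of \cite{KV}.

\begin{proof}
A \emph{chain} consists of a quasigraph $\pi$ in $H$ and a sequence $H=H_0,H_1,\dots,H_m$ of hypergraphs on $V$, built by the steps below. An edge keeps its name when it is shrunk, and $\pi$ restricts to a quasigraph in each $H_i$. Write
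\[
\cP_i=\cP(H_i,\pi),\qquad \cQ_i=\cQ(H_i,\pi),\qquad \omega_i=3|\cP_i|+2|\cQ_i|.
\]
Step $i$ turns $H_{i-1}$ into $H_i$, and its \emph{gain} is $\omega_i-\omega_{i-1}$. It has one of three types.
\begin{enumerate}
\item[(A)] Take an edge $e=\{u,v,w\}$ such that the part of $\cP_{i-1}$ containing $v$ contains neither $u$ nor $w$, and shrink it to $\{u,w\}$. Since $\pi(e)$ does not cross $\cP_{i-1}$, we have $\pi(e)\subseteq\{u,w\}$.
\item[(B)] Delete an edge which crosses $\cQ_{i-1}$, or an edge of size two which crosses $\cP_{i-1}$.
\item[(C)] Delete the edge shrunk in step $i-1$.
\end{enumerate}
We require that step $i$ has type (C) if and only if step $i-1$ has type (A) and gain zero.

For $l\le i$, a partition closed for $(H_l,\pi)$ is closed for $(H_i,\pi)$. Hence $\cQ_i$ refines $\cQ_l$. Clearly $\cP_i$ refines $\cP_l$. In particular, every gain is zero or at least two.

Each edge is involved in at most two steps, so there are finitely many chains. Choose one for which $(\omega_0,\dots,\omega_m,\infty)$ is lexicographically least and, subject to this, $\pi$ uses as few edges as possible.

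\begin{claim}\label{cl-compare}
Let $j\le m$, and let $\pi'$ be a quasigraph in $H$ which restricts to a quasigraph in each of $H_0,\dots,H_j$. Suppose that, for all $l\le j$, the partitions $\cP(H_l,\pi')$ and $\cQ(H_l,\pi')$ are at least as coarse as $\cP_l$ and $\cQ_l$, respectively. Then they equal $\cP_l$ and $\cQ_l$ for all $l\le j$.
\end{claim}

Otherwise, take the least $l$ for which one of them is strictly coarser. Whether a step is allowed depends only on the preceding steps and partitions. So $\pi'$ and $H_0,\dots,H_l$ form a chain, and its sequence is lexicographically smaller. This proves the claim.

\begin{claim}\label{cl-used}
A step deleting a used edge has gain at least three.
\end{claim}

Suppose that step $i$ deletes a used edge $e$ and $\cP_i=\cP_{i-1}$. Then the two vertices of $\pi(e)$ are connected by $\pi$ in $H_i$, without $e$. Making $e$ unused therefore changes no $\cP_l$, and it leaves every $\cQ_l$ at least as coarse. By Claim~\ref{cl-compare}, no partition changes. We obtain a chain with the same sequence and fewer used edges, a contradiction. Hence $|\cP_i|>|\cP_{i-1}|$, which proves the claim.

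\begin{claim}\label{cl-unused}
Suppose that step $i$ deletes an unused edge $e$. Let $j<i$, and let $x,y$ be vertices of $e$ in $H_j$ which lie in different parts of $\cP_j$. Then $x,y$ lie in different parts of $\cQ_i$.
\end{claim}

Suppose not, and obtain $\pi'$ from $\pi$ by setting $\pi'(e)=\{x,y\}$. Let $l\le j$ and $\cQ'=\cQ(H_l,\pi')$. Since $e$ is absent from $H_i$, the partition $\cQ'$ is closed for $(H_i,\pi)$. Thus $\cQ_i$ refines $\cQ'$, and so $\pi'(e)$ does not cross $\cQ'$. By closedness, the edge $e$ of $H_l$ does not cross $\cQ'$ either. Hence $\cQ'$ is closed for $(H_l,\pi)$, and is at least as coarse as $\cQ_l$. Also, $\cP(H_l,\pi')$ is at least as coarse as $\cP_l$, and strictly coarser for $l=j$. This contradicts Claim~\ref{cl-compare}.

\begin{claim}\label{cl-gain}
A step of type {\rm(B)} has gain at least two, and at least three if the deleted edge has size three. A step of type {\rm(C)} has gain at least three.
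\end{claim}

Let step $i$ delete $e$. By Claim~\ref{cl-used} we may assume that $e$ is unused, so that $e$ does not cross $\cQ_{i-1}$. If the step has type (B), then $e$ has size two and crosses $\cP_{i-1}$. By Claim~\ref{cl-unused} it crosses $\cQ_i$, and the gain is at least two.

Now let the step have type (C), with $e$ shrunk from $\{u,v,w\}$ to $\{u,w\}$ in step $i-1$. Then $\cQ_{i-1}=\cQ_{i-2}$, and $u,v,w$ lie in one part of this partition. Claim~\ref{cl-unused} with $j=i-2$ shows that $\cQ_i$ separates $v$ from both $u$ and $w$. If $u,w$ were in one part of $\cQ_i$, then $\cQ_i$ would be closed for $(H_{i-1},\pi)$ and hence equal to $\cQ_{i-1}$, which is not the case. So $u,v,w$ lie in three different parts of $\cQ_i$, and the gain is at least four. This proves the claim.

\medskip
By its choice, the chain cannot be extended. So it does not end with a step of type (A) and gain zero, and no edge of $H_m$ crosses $\cP_m$ or $\cQ_m$. Put $\cP=\cP_m$.

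For each edge $e$ of $H$, the steps involving $e$ have total gain at least $\|e\|_\cP$. There are three cases.
\begin{itemize}
\item If $e$ is involved in no step, then $\|e\|_\cP=0$.
\item If $e$ is shrunk but not deleted, then the remaining pair does not cross $\cP$, so $\|e\|_\cP\le2$. The gain of the shrinking step is nonzero, and hence at least two.
\item If $e$ is deleted, then by Claim~\ref{cl-gain} the total gain is at least its size in $H$. Here we use that a shrinking step either has gain at least two or is followed by a step of type (C).
\end{itemize}
Consequently $\sum_e\|e\|_\cP\le\omega_m-\omega_0$.

Since no edge of $H_m$ crosses $\cQ_m$, the partition $\cP$ refines $\cQ_m$. No edge of $D$ crosses $\cQ_m$ either, so $|\cQ_m|\le|\cP|-r_D(\cP)$. Hence $\omega_m\le5|\cP|-2r_D(\cP)$, and
\[
\sum_{e\in E(H)}\|e\|_\cP+2r_D(\cP)\le5|\cP|-\omega_0 .
\]
If $\pi$ were not solid, then $\omega_0\ge7$. The last inequality would then force $|\cP|\ge2$ and contradict \eqref{e-part}.
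\end{proof}

\section{Proof of Theorem~\ref{t-ext}}\label{s-proof}

Call the vertices outside $S\cup\{\rho\}$ \emph{auxiliary}. We first reduce to the case in which the auxiliary vertices have degree at most three and are pairwise non-adjacent. We then regard them as edges of a hypergraph on $S$ and apply Lemmas~\ref{l-solid} and~\ref{l-parity}.

\begin{proof}[Proof of Theorem~\ref{t-ext}]
By Menger's theorem, (i) says that $S$ is $5$-edge-connected, and (ii) says that there are $k$ edge-disjoint paths from $\rho$ to $S$.

Let $s$ be an auxiliary vertex with incident edges $f_1,\dots,f_q$, where $q\ge4$. Replace $s$ by disjoint paths $R_1,\dots,R_q$, where $R_i$ has vertices $s_{ij}$ for $j\ne i$. Attach $f_i$ to an end of $R_i$, and add all edges $s_{ij}s_{ji}$. A path which passed through $s$ along $f_i$ and $f_j$ can be routed through $R_i$, $s_{ij}s_{ji}$ and $R_j$. So (i) and (ii) are preserved. A solution in the new multigraph contracts to a solution in the old one.

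It therefore suffices to treat multigraphs whose auxiliary vertices have degree at most three. For these we use induction on $|V(M)|+|E(M)|$.

\medskip\noindent\emph{Case 1: some edge $e$ joins two auxiliary vertices.}
If $M-e$ satisfies (i) and (ii), we are done by induction. Otherwise $e\in\delta(Y)$ for some $Y\subseteq V(M)\sm\{\rho\}$ which attains equality in (i) or (ii). Both $Y$ and its complement contain an end of $e$ and a vertex of $S\cup\{\rho\}$. So contracting either of them gives a smaller multigraph.

Suppose first that $Y\supseteq S$ and $d(Y)=k$. Take $k$ edge-disjoint paths from $\rho$ to $S$. Each contains exactly one edge at $\rho$ and exactly one edge of $\delta(Y)$. Keep the paths starting in $F$, stop each at its first vertex in $Y$, and let $F'$ be the set of their last edges. Contract $V(M)\sm Y$ and apply induction with $S$ and $F'$. The resulting subgraph, together with the shortened paths with $\rho$ deleted, is the required $Z$.

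Suppose now that $Y$ splits $S$ and $d(Y)=5$. Contract $Y$ to a vertex $y$ and apply induction with $(S\sm Y)\cup\{y\}$ and $F$. Conditions (i) and (ii) are inherited from $M$. Let $Z_1$ be the resulting subgraph, and let $F'$ be the set of edges of $Z_1+F$ at $y$. Then $|F'|$ is even.

Next, contract $V(M)\sm Y$ in $M$ to a vertex of degree five, which takes the role of $\rho$. Every subset of $Y$ meeting $S$ splits $S$, so (i) and (ii) hold for $S\cap Y$. Induction with $S\cap Y$ and $F'$ gives a connected subgraph $Z_2$ of $M[Y]$ containing the ends of $F'$ in $Y$. Replacing the vertex $y$ of $Z_1$ by $Z_2$ gives the required $Z$.

\medskip\noindent\emph{Case 2: the auxiliary vertices are pairwise non-adjacent.}
Let $s$ be an auxiliary vertex. Condition (ii) for $V(M)\sm\{\rho,s\}$ shows that $s$ has at least as many edges to $S$ as to $\rho$. So $s$ has at most one edge to $\rho$, and if it has one, then it has a neighbor in $S$.

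A \emph{link} is either an edge with both ends in $S\cup\{\rho\}$, or an auxiliary vertex together with its incident edges. In the second case, the \emph{ends} of the link are the neighbors of that vertex. The links partition $E(M)$. Exactly $k$ links have $\rho$ as an end, and each of them has one or two ends in $S$.

Define $H$ and $D$ on the vertex set $S$ as follows. Each link with at least two ends in $S$ gives an edge consisting of these ends. This edge is put into $D$ if the link contains an edge of $F$, and into $H$ otherwise.

\begin{claim}\label{cl-ineq}
The pair $H,D$ satisfies the hypothesis of Lemma~\ref{l-solid}.
\end{claim}

For $\emptyset\ne X\subsetneq S$, let $c(X)$ be the number of links with an end in $X$ and an end outside $X$. Add to $X$ each auxiliary vertex which sends more than half of its edges to $X$. The resulting set is left by at most one edge of each link counted by $c(X)$, and by no other edge. So $c(X)\ge5$ by (i).

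Let $\cP$ be a partition of $S$ into $p\ge2$ parts. Put $\sigma=\sum_{e\in E(H)}\|e\|_\cP$, and let $j\le|F|$ be the number of edges of $D$ crossing $\cP$. We compare the contribution of each link to $\sum_{X\in\cP}c(X)$ with its contribution to $\sigma$. For a link without the end $\rho$, they are equal. For a link with the end $\rho$, the difference is two if the link gives a crossing edge of $D$, and at most one otherwise. Hence
\begin{equation}\label{e-count}
\sigma\ge\sum_{X\in\cP}c(X)-k-j\ge5p-k-j .
\end{equation}

This proves \eqref{e-part} whenever $k+j-2r_D(\cP)\le6$. Note that $r_D(\cP)\ge1$ if $j\ge1$. By the assumptions on $k$ and $F$, the only remaining case is
\[
k=5,\qquad j=4,\qquad r_D(\cP)=1,
\]
and there we need $\sigma\ge5p-8$.

If $p=2$, then $\sigma$ is even, and \eqref{e-count} gives $\sigma\ge1$. Hence $\sigma\ge2$, as required.

Let $p\ge3$. The four crossing edges of $D$ all join the same two parts $X_1,X_2$. Put $X=S\sm(X_1\cup X_2)$. The links of these four edges have no end in $X$, and only one other link has the end $\rho$. Since $c(X)\ge5$, at least four links have ends in both $X$ and $X_1\cup X_2$. Thus $c(X_1)+c(X_2)\ge12$, and the first inequality of \eqref{e-count} gives $\sigma\ge5p-7$. This proves the claim.

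\medskip
By Lemma~\ref{l-solid}, $H$ has a solid quasigraph. For each $f\in F$, choose an end $t_f\in S$ of the link containing $f$. Let $T$ be the set of vertices chosen an odd number of times. Since $|F|$ is even, so is $|T|$. Let $\pi'$ and $D'$ be given by Lemma~\ref{l-parity}.

For each edge of $H$ used by $\pi'$, take a path of length one or two in its link joining the selected pair. For each $f\in F$, take a path in its link from $\rho$ to $t_f$, unless the link gives an edge of $D'$. In that case take a path from $\rho$ to the other end of the link in $S$.

These paths are edge-disjoint, and their edges at $\rho$ are exactly those of $F$. In their union, each auxiliary vertex has degree zero or two. Each vertex of $S$ has even degree, because $T$ is the set of vertices of odd degree in $\pi'+D'$. Let $Z$ consist of $S$ and these paths, with $\rho$ deleted. Since $\pi'$ is connected, so is $Z$.
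\end{proof}

\section{Concluding remark}

The least edge-connectivity which forces a set of vertices to lie on a closed trail is now known to be $4$ or $5$. If it is $4$, then the argument for Theorem~\ref{t-ham} shows that every $4$-connected line graph of minimum degree at least $5$ is Hamiltonian, and hence so is every $5$-connected claw-free graph. Our method stops at $5$ because deleting a used edge of size three may create just one new part of $\cP_i$ and none of $\cQ_i$. This forces the weights $3$ and $2$ in the proof of Lemma~\ref{l-solid}.

Apart from the constants, Theorems~\ref{t-rank} and~\ref{t-claw} fall short of Conjecture~\ref{c-tutte} in two ways. They bound the fans from single vertices rather than the neighborhoods of whole components, and the paths are not claimed to be maximal.

\end{document}
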